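\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\wt}{wt}

\title{\bf Meromorphic open-string vertex algebras with arbitrary operator product expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\h$ be an $\N$-graded vector space and $T(\hat{\h}_-)$ the tensor algebra of the negative part of its affinization. We prove that every $\N$-graded vertex algebra strongly generated by $\h$ is a quotient of a meromorphic open-string vertex algebra structure on $T(\hat{\h}_-)$. We also prove that every homogeneous operator product expansion of the generators, linear or not, occurs in some structure on $T(\hat{\h}_-)$. No form of the Jacobi identity is needed. When the weights of $\h$ are bounded, Qi's pole-order condition can be achieved by adjoining generators of arbitrarily high weight. For generators of weight one, we realize every expansion by an explicit structure on $T(\hat{\h}_-)$ itself that satisfies this condition. We show that the pole-order condition does not follow from the axioms.
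\end{abstract}

\tableofcontents

\section{Introduction}

A vertex algebra is usually described by generating fields and the singular parts of their operator product expansions. These expansions are severely restricted by skew-symmetry and the Jacobi identity. With a view to quantum field theories in which commutativity is not expected, Huang \cite{H} introduced meromorphic open-string vertex algebras, which retain rationality and associativity but not commutativity. His main theorem gives such a structure on the tensor algebra $T(\hat{\h}_-)$, where $\h$ is a space of generators of weight one with a nondegenerate bilinear form. The generators have the expansion of free bosons, and the Heisenberg vertex algebra is a quotient.

Fiordalisi and Qi \cite{FQ} found the analogue for free fermions, and Fang, Huang and Qi \cite{FHQ} treated bosons and fermions together. In the neighboring theory of field algebras, or nonlocal vertex algebras, Bakalov and Kac \cite[Theorem 5.1]{BK} had constructed a field algebra structure on the tensor algebra of a Lie or Leibniz conformal algebra. This is the earlier result closest to ours. It requires the expansions to be linear in the generators and to satisfy the Jacobi identity. For nonlinear expansions satisfying a Jacobi identity, De Sole and Kac \cite{DK} defined operations on the tensor algebra which induce a vertex algebra structure on a quotient. The general constructions of Li \cite{L} and Meddour \cite{M} start from fields already known to satisfy compatibility or locality conditions.

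In this paper we remove both linearity and the Jacobi identity. Let $\h$ be any $\N$-graded vector space, of any dimension. Our main result, Theorem \ref{main}, gives a meromorphic open-string vertex algebra structure on $T(\hat{\h}_-)$ in which the negative modes of $\h$ act by left multiplication and in which three things are prescribed simultaneously: a quotient, the singular operator product expansions of the generators, and all products up to a given weight. The products only have to respect the weights, the vacuum, the translation operator, the action of the negative modes of $\h$ and the map to the quotient.

The quotient may be any $\N$-graded vertex algebra strongly generated by $\h$. Thus the principal $W$-algebras, the vertex operator algebras of positive definite even lattices and the moonshine module are all quotients of structures on the tensor algebras of their own strong generators. The quotient may also be zero, and then the expansions are completely arbitrary. The range of weights cannot be enlarged, since $T(\hat{\h}_-)$ is not bounded below if $\h$ has an element of negative weight.

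Qi \cite{Q} introduced a pole-order condition, and it is noted in \cite{FHQ} that all existing examples satisfy it. The structures we construct for the main theorem depend on choices and in general violate this condition, which therefore does not follow from the axioms. We prove two results in which it holds. In Huang's setting of generators of weight one, Theorem \ref{planar} realizes an arbitrary bilinear product and an arbitrary bilinear form by an explicit formula. For generators of bounded weights, Theorem \ref{extra} realizes the prescribed products and vertex algebra quotient after generators of arbitrarily high weight are adjoined. For unbounded weights this can be impossible. We do not know whether the additional generators can be avoided whenever $\h$ is finite dimensional.

The reason for this flexibility is that a correlation function may have poles between fields which are not adjacent, and the expansions of adjacent fields do not determine these poles. If their orders are large enough, two relations of low weight can overlap only in the presence of a state of negative weight. We turn this observation into a normal form theorem in the spirit of Bergman's diamond lemma \cite{Be}, for a noncommutative version of Roitman's free vertex algebras \cite{R}. We were guided by the freeness of the Lie and gravity operads as nonsymmetric operads \cite{ST,AP,DV}. The explicit formula in weight one combines noncrossing partitions, as used in free probability \cite{S}, with the rational functions attached to planar binary trees by Chapoton \cite{C}.

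Section 2 contains the definitions. In Section 3 we construct the free algebras, and in Section 4, which is the technical core of the paper, we prove the normal form theorem. The main theorem is stated and proved in Section 5. Section 6 concerns the pole-order condition.

\section{Orders of poles and data on $T(\hat{\h}_-)$}

In this section we fix terminology and formulate the problem. Vector spaces are over $\C$ and $\N=\{0,1,\dots\}$. For a graded space $W$, we write $W_{\le m}$ for the sum of its homogeneous subspaces of weight at most $m$.

We use the definition of \cite{H}. A \emph{meromorphic open-string vertex algebra} (MOSVA) is a $\Z$-graded space $V$, bounded below, with a vacuum $\one$ and vertex operators $Y(u,x)=\sum_n u_nx^{-n-1}$, linear in $u$, subject to the following axioms.
\begin{enumerate}
\item $\wt u_nv=\wt u+\wt v-n-1$, $Y(\one,x)=1_V$ and $Y(u,x)\one\in u+xV[[x]]$.
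\item With $Du=u_{-2}\one$, we have $\frac{d}{dx}Y(u,x)=Y(Du,x)=[D,Y(u,x)]$.
\item For $v'$ in the graded dual, $\langle v',Y(u_1,z_1)\cdots Y(u_n,z_n)v\rangle$ converges absolutely for $|z_1|>\cdots>|z_n|>0$ to a rational function with poles at most at $z_i=0$ and $z_i=z_j$.
\item For $|z_2|>|z_1-z_2|>0$, the series $\langle v',Y(Y(u_1,z_1-z_2)u_2,z_2)v\rangle$ converges absolutely to the rational function obtained in the preceding axiom for $n=2$.
\end{enumerate}
We allow $V=0$. The rational functions with $v=\one$ are called \emph{correlation functions}. They have no poles at $z_i=0$, because replacing every $z_i$ by $z_i+c$ amounts to replacing $v'$ by $v'\circ\exp(cD)$, which is polynomial in $c$.

\begin{defn}
A MOSVA satisfies the \emph{pole-order condition} \cite{Q} if the order of the pole $z_1=0$ of $\langle v',Y(u_1,z_1)Y(u_2,z_2)v\rangle$ is bounded in terms of $u_1$ and $v$ alone. It has \emph{bounded poles} if for each $m$ there is a number $b(m)$ such that the pole $z_i=z_j$ of a correlation function has order at most $b(m)$ whenever $0<j-i\le m$ and $u_i,\dots,u_j\in V_{\le m}$.
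\end{defn}

An $\N$-graded vertex algebra has bounded poles, with $b(m)=2m$, by locality. Qi \cite[Theorem 3.4]{Q} proved that under the pole-order condition the order of the pole $z_i=z_j$, in a product of any number of vertex operators, is bounded in terms of $u_i$ and $u_j$ alone. Hence a MOSVA which satisfies the pole-order condition and is grading restricted (that is, has finite-dimensional weight spaces) has bounded poles.

Let $\h$ be an $\N$-graded vector space with homogeneous basis $\B$. Put $\hat{\h}_-=\h\otimes t^{-1}\C[t^{-1}]$, where $a\otimes t^{-n}$ has weight $\wt a+n-1$. Write
\[
T=T(\hat{\h}_-)=\C\one\oplus T_+,\qquad T_+=\hat{\h}_-\otimes T.
\]
Let $a(-n)$ be left multiplication by $a\otimes t^{-n}$, and identify $a$ with $a(-1)\one$. Let $D$ be the derivation of $T$ with $[D,a(-n)]=na(-n-1)$. Then
\begin{equation}\label{modD}
a(-k-1)=\frac{(\operatorname{ad}D)^k}{k!}a(-1),\qquad
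a(-k-1)v\equiv\frac{(-1)^k}{k!}a(-1)D^kv\pmod{DT}.
\end{equation}

A \emph{string} is a finite sequence of symbols from $\B\cup\{D\}$, where $D$ has weight $1$. It acts on $T$, with $a\in\B$ acting as $a(-1)$. Its \emph{degree} is the number of its symbols from $\B$. A string is \emph{basic} if it does not end in $D$, and we identify a basic string with its value on $\one$.

\begin{lemma}
The $\C[D]$-module $T_+$ is free on the space $\bigoplus_{a\in\B}a(-1)T$. The basic strings form a basis of $T$, and those beginning with $D$ form a basis of $DT$.
\end{lemma}
\begin{proof}
The element $D^ka(-1)v$ equals $k!\,a(-k-1)v$ plus terms in $a(-j)T$ with $j\le k$. This gives the first assertion. The others follow by induction on the tensor degree.
\end{proof}

\begin{defn}\label{datum}
A \emph{datum} on $T$ consists of the following.
\begin{enumerate}
\item A MOSVA $V$ and a weight-preserving linear surjection $\pi:T\to V$ with $\pi(\one)=\one$ and $\pi(a(-n)v)=\pi(a)_{-n}\pi(v)$ for $a\in\h$ and $n>0$.
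\item An integer $d\ge0$ and a set $\E$ of homogeneous elements of $T_+$, linearly independent modulo $DT$, consisting of $\B$ and possibly other elements of weight at most $d$.
\item For $e,e'\in\E$ and $n\ge-d$, an element $c_n(e,e')\in T$ of weight $\wt e+\wt e'-n-1$, such that $\pi(c_n(e,e'))=\pi(e)_n\pi(e')$ and such that $c_n(a,e')=a(n)e'$ when $a\in\B$ and $n<0$.
\end{enumerate}
A \emph{realization} of the datum is a MOSVA structure on the graded space $T$, with the given $\one$ and $D$, for which $\pi$ is a homomorphism and
\[
a_{-n}=a(-n)\quad(a\in\h,\ n>0),\qquad e_ne'=c_n(e,e')\quad(e,e'\in\E,\ n\ge-d).
\]
\end{defn}

The first item says that $\pi(\h)$ strongly generates $V$. It implies that $\pi$ commutes with $D$. When $d=0$ and $\E=\B$, the $c_n$ are just the singular operator product expansions of the generators. When moreover $V=0$, they are subject only to homogeneity.

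\section{Free algebras with prescribed orders of poles}

We now construct an algebra $F$ which satisfies the axioms except for the lower bound on the weights. All our examples will be quotients of such algebras.

Let $X$ be a set of \emph{letters}. Each letter $e$ has a weight $\wt e\in\N$ and an integer \emph{level} $\lambda(e)\ge2$. The level of a word is the sum of the levels of its letters. Fix a nondecreasing sequence $N_\ell\in\N$. For a word $\omega=e_1\cdots e_n$ of length $|\omega|=n\ge1$, put
\[
N_{ij}=N_{\lambda(e_i\cdots e_j)},\qquad
\Delta_\omega=\prod_{i<j}(z_i-z_j)^{N_{ij}},\qquad t_i=z_i-z_{i+1}.
\]
Let $F_\omega$ be the free $\C[D]$-module on symbols $[\omega,\alpha]$ with $\alpha\in\N^{n-1}$. We call these symbols \emph{patterns}, and identify letters with patterns of length one. The pattern $[\omega,\alpha]$ has level $\lambda(\omega)$ and weight
\begin{equation}\label{weight}
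\sum_i\wt e_i+\sum_i\alpha_i-\sum_{i<j}N_{ij},
\end{equation}
and $D$ has weight $1$. Set
\[
P_\omega(z)=\exp(z_nD)\sum_\alpha[\omega,\alpha]t^\alpha .
\]
The coefficients of the power series $P_\omega(z_1,\dots,z_n)$ form a basis of $F_\omega$. For the empty word put $F_\emptyset=\C\one$, $D\one=0$, $P_\emptyset=\one$ and $\Delta_\emptyset=1$. Let $F=\bigoplus_\omega F_\omega$, and let $F^\ell$ be the sum over words of level at most $\ell$.

We define multilinear maps
\[
G(\xi_1,\dots,\xi_m;y_1,\dots,y_m)\in F[[y_1,\dots,y_m]][(y_k-y_l)^{-1}:k<l]
\]
on $F$ by the following generating series, in which $\Omega=\omega_1\cdots\omega_m$ and $s^k$ is a tuple of $|\omega_k|$ variables:
\begin{equation}\label{G}
G(P_{\omega_1}(s^1),\dots,P_{\omega_m}(s^m);y)
=\Bigl(\prod_k\Delta_{\omega_k}(s^k)\Bigr)\frac{P_\Omega}{\Delta_\Omega}(y_1+s^1,\dots,y_m+s^m).
\end{equation}
After cancellation, the denominator on the right contains only factors $y_k-y_l+s^k_i-s^l_j$ with $k<l$. These are expanded in nonnegative powers of the variables $s$. By the span of the coefficients of a series with denominators we mean that of its numerator. It does not depend on the chosen denominator, since a linear map kills the series exactly when it kills the numerator.

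The following properties can be read off from (\ref{G}). We have $G(e_1,\dots,e_n)=P_\omega/\Delta_\omega$ and $G(\xi;y)=\exp(yD)\xi$. An argument $\one$ may be omitted. Applying $D$ to $\xi_k$ gives $\partial G/\partial y_k$, and $DG=\sum_k\partial G/\partial y_k$. We also have the \emph{insertion rule}
\begin{multline}\label{ins}
G(\xi_1,\dots,\xi_m;y_1,\dots,y_{p-1},y+s_p,\dots,y+s_q,y_{q+1},\dots,y_m)\\
=G\bigl(\xi_1,\dots,G(\xi_p,\dots,\xi_q;s_p,\dots,s_q),\dots,\xi_m;y_1,\dots,y,\dots,y_m\bigr).
\end{multline}
Here the left side is expanded in nonnegative powers of the $s_k$ after the denominators $s_k-s_l$ have been cleared. Indeed, on generating series both sides are the same expansion of the right side of (\ref{G}).

Finally, suppose that each $\xi_k$ is the coefficient of a monomial of degree $r_k$ in $P_{\omega_k}$. Then $r_k\le\wt\xi_k+\deg\Delta_{\omega_k}$, and the order of the pole of $G$ at $y_k=y_l$, for $k<l$, is at most
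\begin{equation}\label{pole}
|\omega_k|\,|\omega_l|\,N_{\lambda(\omega_k\cdots\omega_l)}+r_k+r_l .
\end{equation}

Put $Y(\xi,x)\eta=G(\xi,\eta;x,0)$. An \emph{ideal} of $F$ is a subspace which contains every $\xi_n\eta$ whenever it contains $\xi$ or $\eta$.

\begin{prop}\label{quotient}
If $I$ is a graded ideal containing all elements of negative weight, then $F/I$ is a MOSVA. If $N_\ell$ is constant, it satisfies the pole-order condition.
\end{prop}
\begin{proof}
The first two axioms follow from (\ref{weight}) and the properties just listed. By (\ref{ins}), $Y(\xi_1,z_1)\cdots Y(\xi_m,z_m)\eta$ is the expansion of
\[
G(\xi_1,\dots,\xi_m,\eta;z_1,\dots,z_m,0)
\]
for $|z_1|>\cdots>|z_m|>0$. For $m=2$, the iterate is its expansion for $|z_2|>|z_1-z_2|>0$. By homogeneity, an element of the graded dual takes the numerator of $G$ to a polynomial. This proves the other two axioms. The last assertion follows from (\ref{pole}).
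\end{proof}

\begin{lemma}\label{hom}
Let $V$ be a MOSVA and $e\mapsto\bar e$ a weight-preserving map $X\to V$. Suppose that, for every word $\omega=e_1\cdots e_n$ of level at most $\ell$, multiplication by $\Delta_\omega$ clears the poles of the correlation functions of $\bar e_1,\dots,\bar e_n$. Then there is a weight-preserving map $\psi:F^\ell\to V$, commuting with $D$, such that $\psi(\one)=\one$, $\psi(e)=\bar e$, and $\psi(\xi_n\eta)=\psi(\xi)_n\psi(\eta)$ whenever the levels of $\xi$ and $\eta$ have sum at most $\ell$.
\end{lemma}
\begin{proof}
Define $\psi(P_\omega)=\Delta_\omega Y(\bar e_1,z_1)\cdots Y(\bar e_n,z_n)\one\in V[[z]]$. Only the product formula needs proof. It holds by definition if $\xi$ is $\one$ or a letter $e$. If it holds for $\xi\in F_\omega$, then $\psi$ takes $Y(e,z_1)Y(\xi,z_2)\eta$ to the corresponding product in $V$. In both algebras the iterate is an expansion of the same rational function as the product, so the formula holds for every $e_n\xi$. These elements span $F_{e\omega}$.
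\end{proof}

For letters $e,e'$ and $N=N_{\lambda(ee')}$, we have $e_ne'=[ee',N-1-n]$ if $n<N$, and $e_ne'=0$ otherwise. For patterns $u=[\omega,\alpha]$ and $v=[\omega',\beta]$ and for $k\in\N$, put
\[
u*_kv=[\omega\omega',(\alpha,M+k,\beta)],\qquad
M=\deg\Delta_{\omega\omega'}-\deg\Delta_\omega-\deg\Delta_{\omega'} .
\]

\begin{lemma}\label{lead}
The element $u_{-k-1}v-u*_kv$ is a linear combination of patterns $[\omega\omega',(\alpha',\gamma,\beta')]$ of the same weight, with $\gamma>M+k$ and with $\alpha'\le\alpha$ and $\beta'\le\beta$ componentwise.
\end{lemma}
\begin{proof}
Set the last entries of $s$ and $s'$ equal to zero, and let $t$ and $t'$ be their successive differences. By (\ref{G}), $Y(P_\omega(s),x)P_{\omega'}(s')$ equals
\[
\sum[\omega\omega',(\alpha',\gamma,\beta')]\,t^{\alpha'}(x-s'_1)^\gamma\,(t')^{\beta'}
\]
divided by a product of $M$ factors $x+s_i-s'_j$. Take the coefficient of $t^\alpha x^k(t')^\beta$.
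\end{proof}

\section{Reduction of patterns of low weight}

The purpose of this section is to show that the patterns of low weight can be eliminated one level at a time without any obstruction. Everything said about level $\ell$ depends only on the choices made up to that level.

Fix a nondecreasing sequence $w_\ell\in\N$. We assume one of two conditions:
\begin{itemize}
\item[(G)] $N_\ell>\ell^2N_{\ell-1}+2w_{\ell-1}$ for all $\ell\ge4$;
\item[(C)] $N_\ell=N$ and $w_\ell=w$ are constant, and $N>2w$.
\end{itemize}
In both cases $N_\ell>2w_{\ell-1}$ for $\ell\ge4$.

A \emph{block} of a word is an interval $B=[p,q]$ of its positions. The \emph{subpattern} of $[e_1\cdots e_n,\alpha]$ on $B$ is $[e_p\cdots e_q,(\alpha_p,\dots,\alpha_{q-1})]$. A pattern of level $\ell$ is \emph{low} if it has length at least two and weight at most $w_\ell$. A pattern is \emph{reduced} if it has no low subpattern, and \emph{almost reduced} if it has no proper low subpattern. Let $A$ be the $\C[D]$-span of $\one$ and the reduced patterns, and put $A^\ell=A\cap F^\ell$. Every pattern of negative weight is low, so $A$ has no negative weights.

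\begin{lemma}\label{junction}
If $u$ and $v$ are reduced, then $u*_kv$ is almost reduced.
\end{lemma}
\begin{proof}
Let $\ell$ be the level of $u*_kv$, and consider a proper block meeting both $u$ and $v$. Its two halves carry subpatterns of nonnegative weight. It does not contain both the first and the last position, and this pair contributes $N_\ell$ to $M$. By (\ref{weight}), the subpattern on the block has weight at least $N_\ell>w_{\ell-1}$.
\end{proof}

A \emph{system of rules below level $\ell$} assigns to every low pattern $u$ of level less than $\ell$ an element $\rho(u)\in A^{\lambda(u)-1}$ of the same weight. Consider the series
\begin{equation}\label{rel}
G(e_1,\dots,e_i,\,u-\rho(u),\,e_{i+1},\dots,e_m),\qquad m\ge0,
\end{equation}
and call $\lambda(u)+\sum_j\lambda(e_j)$ the level of such a series. For $k<\ell$, let $I^k$ be the span of the coefficients of the series (\ref{rel}) of level at most $k$. Let $J^\ell$ be the same span for level at most $\ell$, still using only the rules below level $\ell$. These subspaces are graded and stable under $D$.

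By (\ref{ins}), they have the following \emph{ideal property}. Suppose that one of $\xi_1,\dots,\xi_m$ is in $I^k$ and that the levels of the others have sum at most $k'-k$. Then the coefficients of $G(\xi_1,\dots,\xi_m)$ are in $I^{k'}$ if $k'<\ell$, and in $J^\ell$ if $k'=\ell$.

We call the rules \emph{consistent} if $F^k=A^k\oplus I^k$ for all $k<\ell$. We assume this for the rest of the section. It implies that $I^k\cap F^{k-1}=I^{k-1}$.

Let $\Omega=e_1\cdots e_n$ be a word of level at most $\ell$, and set $z_n=0$. Let $B=[p,q]$ be a proper block with $p<q$ and subword $\omega$. Put $t_B=(t_p,\dots,t_{q-1})$. Let $\fa_B$ be the power of the ideal generated by $t_B$ such that $t^\alpha\notin\fa_B$ exactly when the subpattern of $[\Omega,\alpha]$ on $B$ is low. Write
\[
G_B(\xi)=G(e_1,\dots,e_{p-1},\xi,e_{q+1},\dots,e_n;z_1,\dots,z_{p-1},z_q,\dots,z_n).
\]

Modulo $\fa_B$, a difference $z_i-z_j$ with $\{i,j\}\not\subset B$ is the sum of a nilpotent element and a nonzero linear form in the variables outside $t_B$. It therefore acts injectively on vector-valued power series modulo $\fa_B$, and we may invert it when checking identities. The same holds modulo $\fa_B+\fa_C$ for differences which involve a variable outside $t_B$ and $t_C$.

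Abbreviate $P_\omega=\sum_\beta[\omega,\beta]t_B^\beta$. Let $\rho P_\omega$ be obtained by applying $\rho$ to its coefficients, which makes sense modulo $\fa_B$. By (\ref{ins}), the first of the following congruences holds, and we use the second to define $R_B$:
\begin{equation}\label{PR}
P_\Omega\equiv\frac{\Delta_\Omega}{\Delta_\omega}G_B(P_\omega),\qquad
R_B\equiv\frac{\Delta_\Omega}{\Delta_\omega}G_B(\rho P_\omega)\pmod{\fa_B}.
\end{equation}

\begin{lemma}\label{nopoles}
The series $R_B$ has no poles. Thus $R_B\equiv\sum_{t^\alpha\notin\fa_B}R_{B,\alpha}t^\alpha$, where $R_{B,\alpha}\in F^{\lambda(\Omega)-1}$ has the weight of $[\Omega,\alpha]$.
\end{lemma}
\begin{proof}
Put $w'=w_{\lambda(\omega)}$. As coordinates use $t_B$ and the arguments $z_j$ of $G_B$. The nonzero coefficients of $\rho P_\omega$ have weights between $0$ and $w'$. Hence only the terms of $\Delta_\Omega/\Delta_\omega$ of degree at most $w'$ in $t_B$ contribute modulo $\fa_B$. Each of them is divisible by
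\[
\prod_{i<j,\ i,j\notin B}(z_i-z_j)^{N_{ij}}\ \prod_{j\notin B}(z_j-z_q)^{\sum_{i\in B}N_{ij}-w'},
\]
where $N_{ji}=N_{ij}$. We show that this polynomial clears the poles of $G_B(\xi)$ for each coefficient $\xi$ of $\rho P_\omega$. For two positions outside $B$, this follows from (\ref{pole}) and the monotonicity of $N_\ell$.

Now let $j\notin B$, and let $k$ be the level of the smallest block containing $B$ and $j$. The element $\xi$ has weight at most $w'\le w_{k-1}$ and involves only words $\eta$ of level less than $\lambda(\omega)$. Under (G), the bound (\ref{pole}) for the pole at $z_j=z_q$ is at most
\[
|\eta|N_{k-1}+w'+\binom{|\eta|}{2}N_{k-1}\le k^2N_{k-1}+w_{k-1}\le N_k-w'.
\]
This suffices, since $N_k$ is one of the $N_{ij}$ with $i\in B$. Under (C), the element $\xi\in A_{\le w}$ is a combination of $\one$ and elements $D^re$ with $e$ a letter and $r\le w$. The order of the pole is then at most $N+w\le2N-w$, which again suffices.
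\end{proof}

Subtract the two congruences (\ref{PR}). Since $\Delta_\Omega/\Delta_\omega$ acts injectively, a linear map kills all the $[\Omega,\alpha]-R_{B,\alpha}$ exactly when it kills $G_B(u-\rho(u))$ for all low patterns $u$ on $\omega$. The variable $z_n$ is restored by applying $\exp(z_nD)$. Therefore
\begin{equation}\label{J}
J^\ell=I^{\ell-1}+\sum\C[D]\bigl([\Omega,\alpha]-R_{B,\alpha}\bigr).
\end{equation}
The sum is over the patterns of level $\ell$ and their proper blocks which carry low subpatterns. In the same way, $[\Omega,\alpha]-R_{B,\alpha}\in I^k$ when $\Omega$ has level $k<\ell$.

\begin{lemma}\label{diamond}
If $[\Omega,\alpha]$ has level $\ell$ and has low subpatterns on the proper blocks $B$ and $C$, then $R_{B,\alpha}\equiv R_{C,\alpha}\pmod{I^{\ell-1}}$.
\end{lemma}
\begin{proof}
Let $\omega$ and $\omega'$ be the subwords on $B$ and $C$. In the first two cases we compute modulo $\fa_B+\fa_C$.

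Suppose that $B$ and $C$ are disjoint, and let $G_{B,C}$ be defined like $G_B$, with insertions at both blocks. By (\ref{ins}),
\[
R_B\equiv\frac{\Delta_\Omega}{\Delta_\omega\Delta_{\omega'}}G_{B,C}(\rho P_\omega,P_{\omega'}),\qquad
R_C\equiv\frac{\Delta_\Omega}{\Delta_\omega\Delta_{\omega'}}G_{B,C}(P_\omega,\rho P_{\omega'}).
\]
Both have total level less than $\ell$. By the ideal property, modulo $I^{\ell-1}$ we may replace the arguments in both by $(\rho P_\omega,\rho P_{\omega'})$.

Suppose that $C\subsetneq B$, and put $k=\lambda(\omega)$. Let $R^\omega_C$ be the series formed like $R_C$, with $\omega$ in place of $\Omega$. By (\ref{ins}),
\[
R_C\equiv\frac{\Delta_\Omega}{\Delta_\omega}G_B(R^\omega_C).
\]
Both $R_C^\omega$ and $\rho P_\omega$ have coefficients in $F^{k-1}$ and are congruent to $P_\omega$ modulo $I^k$. So their difference has coefficients in $I^k\cap F^{k-1}=I^{k-1}$. The assertion follows from the ideal property.

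It remains to treat $B=[p,q]$ and $C=[r,s]$ with $p<r\le q<s$. Let $h_E$ be the weight of the subpattern on a block $E$, and let $k$ be the level of $B\cup C$. By (\ref{weight}),
\[
h_{B\cup C}+h_{B\cap C}=h_B+h_C-\sum_{p\le i<r,\ q<j\le s}N_{ij}\le2w_{k-1}-N_k<0 .
\]
Hence $h_E<0$ for $E=B\cup C$ or for $E=B\cap C$, and the subpattern on $E$ is low. If $E$ is proper, then $R_{B,\alpha}\equiv R_{E,\alpha}\equiv R_{C,\alpha}$ by the nested case. Otherwise $R_{B,\alpha}$ and $R_{C,\alpha}$ have negative weight, so both lie in $I^{\ell-1}$.
\end{proof}

\begin{prop}\label{normal}
The module $F^\ell/J^\ell$ is the direct sum of $A^{\ell-1}$ and the free $\C[D]$-module on the almost reduced patterns of level $\ell$. Every other pattern of level $\ell$ is congruent modulo $J^\ell$ to an element of $A^{\ell-1}$.

Consequently the rules extend consistently to level $\ell$, and on the low almost reduced patterns $u$ of that level the values $\rho(u)\in A^{\ell-1}$ may be any elements of the correct weights. The resulting $I^\ell$ is spanned over $\C[D]$ by $J^\ell$ and these $u-\rho(u)$.
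\end{prop}
\begin{proof}
The module $F^\ell/I^{\ell-1}$ is the direct sum of $A^{\ell-1}$ and the free module on all patterns of level $\ell$. By (\ref{J}) and Lemma \ref{diamond}, $J^\ell$ imposes exactly one relation for each pattern which is not almost reduced, equating it to an element of $A^{\ell-1}$. This proves the first part. If such a pattern is low, we take that element as its value under $\rho$. The second part follows.
\end{proof}

\section{Structures on $T(\hat{\h}_-)$ with a prescribed quotient and prescribed products}

We are now ready for the main result.

\begin{thm}\label{main}
Let $\h$ be an $\N$-graded vector space. Every datum on $T(\hat{\h}_-)$ for which $V$ has bounded poles has a realization with bounded poles. The realization is grading restricted if $\h$ has positive weights and finite-dimensional weight spaces.
\end{thm}

Having bounded poles passes to quotients, so the hypothesis on $V$ is also necessary for this conclusion. We shall choose the rules of Section 4 so that $F/I$ becomes $T$. The reduced patterns which are not accounted for by left multiplication must be sent to independent elements of $T$. Two lemmas provide these elements.

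If $K=\ker\pi$ is zero, the structure of $V$ is a realization. So assume that $K\ne0$, and let $a_0\in\B$ have the least possible weight.

\begin{lemma}\label{kappa}
There is a nonempty basic string $\kappa$ such that $T=K+T^\circ$, where $T^\circ$ is spanned by the basic strings which do not end in $\kappa$.
\end{lemma}
\begin{proof}
The graded space $K$ is stable under all strings, so it contains a nonzero homogeneous $v\in T_+$. Let $\kappa$ be a longest string occurring in $v$, and normalize its coefficient to $1$. Modulo $K$, a string $\sigma\kappa$ equals $\sigma(\kappa-v)$. Each string in the latter is shorter than $\sigma\kappa$ or does not end in $\kappa$. Use induction on the length.
\end{proof}

A \emph{code string} is a string of the form
\begin{equation}\label{code}
a_0D\,a_0^{\,r}\,\tau\,D\,a_0^{\,|\tau|+1}D^j\,\kappa ,
\end{equation}
where $r,j\in\N$ and $\tau$ is any string, of length $|\tau|$. Let $\mathcal C(\ell,h)$ be the set of code strings of weight $h$ with $r=\ell+\lfloor\sqrt h\rfloor$ and $\wt\tau\le\sqrt h$.

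\begin{lemma}\label{codes}
No code string is a proper suffix of another, and the sets $\mathcal C(\ell,h)$ are pairwise disjoint. For fixed $\ell$ and all large $h$, the cardinality of $\mathcal C(\ell,h)$ is at least $2^{\lfloor\sqrt h/(1+\wt a_0)\rfloor}$ and at least $\dim T_{\le\sqrt h}$.
\end{lemma}
\begin{proof}
Reading (\ref{code}) from the right, one determines successively $j$, $|\tau|$, $\tau$, $r$ and the place where the string begins. This proves the first sentence. By the choice of $a_0$, we have $|\tau|\wt a_0\le\wt\tau$. So for $\wt\tau\le\sqrt h$ and $r=\ell+\lfloor\sqrt h\rfloor$, the weight of (\ref{code}) is $j+O(\sqrt h)$. For large $h$, every such $\tau$ therefore occurs in $\mathcal C(\ell,h)$. The two bounds follow by counting strings in $a_0,D$ and by counting basic strings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work under condition (G). The letters will be homogeneous elements of $T_+$, and $\psi$ will be the map of Lemma \ref{hom} for $\bar e=\pi(e)$. Call an almost reduced pattern of length at least two \emph{spare} if it is not of the form $a*_kv$ with $a\in\B$ and $v$ reduced.

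At stage $\ell$ we choose $N_\ell$, $w_\ell$, the letters of level $\ell-1$ and the rules of level $\ell$. A letter of level $\ell-1$ occurs in no longer word of level at most $\ell$. Adjoining it thus only adds a free summand to $F^{\ell-1}$ and $A^{\ell-1}$, and does not disturb the earlier stages. After stage $\ell$, with the letters chosen so far, we shall have the following.
\begin{enumerate}
\item[(i)] The rules are consistent through level $\ell$. The letters have weight at most $w_\ell$ and include all elements of $\E$ of weight at most $w_\ell$.
\item[(ii)] There is a weight-preserving map $\varphi:F^\ell\to T$ which commutes with $D$, fixes $\one$ and the letters, kills $I^\ell$ and satisfies $\pi\varphi=\psi$. Moreover,
\[
\varphi(a_{-k-1}\xi)=a(-k-1)\varphi(\xi),\qquad\varphi(e_ne')=c_n(e,e')
\]
for letters $a\in\B$ and $e,e'\in\E$, for $k\ge0$ and $n\ge-d$, whenever the product has level at most $\ell$.
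\item[(iii)] The images of the reduced patterns of level at most $\ell$, together with the elements of $\B$ of weight greater than $w_\ell$, are linearly independent in $T/(\C\one+DT)$. They span this space in weights at most $w_\ell$.
\item[(iv)] For each spare reduced pattern $s$ we have $\varphi(s)\in\theta_s+T^\circ$, with $\theta_s\in\mathcal C(\lambda(s),\wt s)$, and the $\theta_s$ are distinct.
\end{enumerate}
Since $T/\C\one$ is a free graded $\C[D]$-module, (iii) implies that $\varphi$ is injective on $A^\ell$ and that its image contains $T_{\le w_\ell}$.

We start at stage $3$. For $\ell\le3$ put $N_\ell=0$ and $w_\ell=\max(d,\wt\kappa)$. As letters of level $2$, take representatives of a homogeneous basis of $(T_+/DT)_{\le w_3}$, including the elements of $\E$ of these weights. There are no rules, and (i)--(iv) hold. Now let $\ell\ge4$.

\medskip\noindent\emph{Step 1: the constants.}
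Choose $N_\ell$ satisfying (G) and $N_\ell\ge b(\max(\ell,w_{\ell-1}))$, where $b$ bounds the poles of $V$. Then $\psi$ is defined on $F^\ell$. It kills $I^{\ell-1}$ by (ii), and hence kills $J^\ell$ by Lemma \ref{hom}.

If there are finitely many letters so far, the number of patterns of level $\ell$ and weight $h$ is bounded by a polynomial in $h$. Otherwise it is at most the infinite cardinal $\dim T_{\le w_{\ell-1}}$. By Lemma \ref{codes}, we can choose
\begin{equation}\label{w}
w_\ell\ge2w_{\ell-1}+d+\ell^2+\ell\wt a_0
\end{equation}
such that, for each $h>w_\ell$, there is an injection $s\mapsto\theta_s$ from the spare patterns of level $\ell$ and weight $h$ into $\mathcal C(\ell,h)$.

\medskip\noindent\emph{Step 2: the extension of $\varphi$.}
By Proposition \ref{normal} and Lemmas \ref{lead} and \ref{junction}, $F^\ell/J^\ell$ is the direct sum of $A^{\ell-1}$ and a free $\C[D]$-module with the following basis: the spare patterns of level $\ell$, and the elements $a_{-k-1}v$ of level $\ell$ with $a\in\B$, $k\ge0$ and $v$ reduced. Indeed, for a fixed word and weight, replacing $a*_kv$ by $a_{-k-1}v$ is unitriangular modulo $A^{\ell-1}$ with respect to the first exponent.

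We extend $\varphi$ by giving homogeneous values on this basis. Put $\varphi(a_{-k-1}v)=a(-k-1)\varphi(v)$. For a spare pattern $s$, choose $\varphi(s)\in\pi^{-1}(\psi(s))$, subject to two requirements. If $\wt s>w_\ell$, choose it in $\theta_s+T^\circ$, which is possible by Lemma \ref{kappa}. If $s=e_ne'$ with $e,e'\in\E$ and $n\ge-d$, choose $c_n(e,e')$. In the latter case $\wt s\le w_\ell$ by (\ref{w}), so the requirements do not conflict.

Then $\pi\varphi=\psi$. The first formula in (ii) holds when $\xi$ is $\one$ or a reduced pattern. It follows for $\xi\in A^{\ell-\lambda(a)}$ from the commutator with $D$, and both sides vanish for $\xi\in I^{\ell-\lambda(a)}$. The second formula holds by construction when $e_ne'$ is spare, and by Definition \ref{datum} when $e\in\B$ and $n<0$. For $n\ge N_\ell>2w_{\ell-1}$ both sides are zero.

\medskip\noindent\emph{Step 3: independence in a weight $h>w_\ell$.}
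The reduced patterns of weight $h$ form a basis of $F^\ell/(J^\ell+DF^\ell)$ in that weight. By the change of basis in Step 2, applied at each level, another basis consists of the spare patterns and the elements $a_{-k-1}v$ of weight $h$ and level at most $\ell$. Consider a linear relation modulo $DT$ among their images and the elements of $\B$ of weight $h$. By (\ref{modD}), it takes the form
\begin{equation}\label{dep}
\sum_s\gamma_s\varphi(s)+\sum_{a\in\B}a(-1)\varphi(\xi_a)\in DT,\qquad\xi_a\in A^{\ell-2}.
\end{equation}
The relation is trivial if and only if all $\gamma_s$ and $\xi_a$ vanish.

For $k\le\ell-2$, the space $\varphi(F^k)$ lies in the span of the basic strings $\sigma\tau$ in which $\sigma$ has degree at most $k$ and $\tau$ is of one of three kinds: it has weight at most $w_{\ell-1}$, or it does not end in $\kappa$, or it is a code string. This follows by induction on $k$ from (i), (ii), (iv) and (\ref{modD}). Indeed, modulo $I^k+F^{k-1}$, the module $F^k$ is spanned over $\C[D]$ by letters, spare reduced patterns and elements $a_{-j-1}v$ with $v$ of lower level.

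We claim that no $\theta_s$ of weight $h$ occurs in the second sum of (\ref{dep}). Otherwise $\theta_s=a\sigma\tau$, where $a\sigma$ has degree less than $\ell$ and $\tau$ is of one of the three kinds. Since $h>\ell^2$, the string $\theta_s$ begins with $a_0Da_0^\ell$. Hence $\wt\tau\ge h-\ell\wt a_0-1>w_{\ell-1}\ge\wt\kappa$, and so $\tau$ ends in $\kappa$. Being a proper suffix of $\theta_s$, it is not a code string. This excludes all three kinds and proves the claim.

The string $\theta_s$ does not occur in $DT$. By (iv), its coefficient in the first sum is $\gamma_s$. So every $\gamma_s$ is zero. Comparing first symbols now gives $\varphi(\xi_a)=0$, and then $\xi_a=0$ by (iii) for the preceding stage.

\medskip\noindent\emph{Step 4: the new letters and rules.}
As letters of level $\ell-1$, take the elements of $\B$ with weights in $(w_{\ell-1},w_\ell]$, together with further homogeneous elements of $T_+$. Choose the latter so that the new letters complete the images of the earlier reduced patterns to a basis of $T/(\C\one+DT)$ in weights at most $w_\ell$. This is possible by (iii) for the preceding stage. Let $\varphi$ fix the new letters. With Step 3, this gives (iii).

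Now $\varphi:(A^{\ell-1})_{\le w_\ell}\to T_{\le w_\ell}$ is bijective. For a low almost reduced pattern $u$ of level $\ell$, let $\rho(u)\in A^{\ell-1}$ be the element with $\varphi(\rho(u))=\varphi(u)$. By Proposition \ref{normal}, the rules extend consistently and $\varphi$ kills $I^\ell$. This completes stage $\ell$.

\medskip
After all the stages, $I=\bigcup_\ell I^\ell$ is a graded ideal and $F=A\oplus I$. The map $\varphi$ kills $I$ and takes $A$ bijectively to $T$. By Proposition \ref{quotient}, $T\cong F/I$ is a MOSVA. By (ii) and Lemma \ref{hom}, it is a realization. For each $m$ there is an $\ell$ with $T_{\le m}\subset\varphi(F^\ell)$, so (\ref{pole}) shows that it has bounded poles. The last assertion of the theorem concerns only the graded space $T$ and is clear.
\end{proof}

\begin{cor}
Let $\h$ be an $\N$-graded vector space.
\begin{enumerate}
\item Every $\N$-graded vertex algebra strongly generated by $\h$ is a quotient of a MOSVA structure on $T(\hat{\h}_-)$.
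\item For arbitrary linear maps $c_n:\h\otimes\h\to T(\hat{\h}_-)$ of weight $-n-1$, $n\in\N$, there is a MOSVA structure on $T(\hat{\h}_-)$ with $a_nb=c_n(a,b)$ for all $a,b\in\h$ and $n\in\N$.
\end{enumerate}
In both cases $a_{-n}=a(-n)$ for $a\in\h$ and $n>0$.
\end{cor}
\begin{proof}
Take $d=0$ and $\E=\B$. For the first part, let $c_n(a,b)$ be any homogeneous preimage of $\pi(a)_n\pi(b)$. For the second, take $V=0$.
\end{proof}

\begin{rema}
Let $\E$ contain a basis of $(T_+/DT)_{\le m}$ and let $d=m+1$. Through the formulas for $\one$ and $D$, the $c_n$ then prescribe every product $u_nv$ for which $u$, $v$ and $u_nv$ have weight at most $m$. Thus rationality and associativity impose no equations on these products.
\end{rema}

\section{The pole-order condition}

In this last section we give two constructions which satisfy the pole-order condition, and then show that it can fail.

First let $\h$ be concentrated in weight one. The most general singular expansion of the generators is then given by a bilinear product $ab\in\h$ and a bilinear form $(a,b)$. We assume nothing about either.

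A partition of a finite ordered set is \emph{noncrossing} if there are no $i<j<k<l$ with $i,k$ in one part and $j,l$ in another. A \emph{diagram} is a noncrossing partition in which each part is marked \emph{open} or \emph{closed} and carries a planar binary tree, whose leaves are the points of the part in their order. We require that closed parts have at least two points, and that no open part lies between two points of another part.

Let $a_1,\dots,a_n\in\h$, and consider a diagram on $\{1,\dots,n\}$. The leaf $i$ has value $a_i$. Suppose that an inner vertex has \emph{span} $(i,j)$, meaning that its first and last leaves are $i$ and $j$, and that its children have values $b$ and $c$. Its value is
\[
\frac{(b,c)}{(z_i-z_j)^2}\ \text{ if it is the root of a closed part,}\qquad
\frac{bc}{z_i-z_j}\ \text{ otherwise.}
\]
Let the open parts have root values $b_1,\dots,b_m$ and last points $j_1<\cdots<j_m$. The value of the diagram is the product of the root values of its closed parts with
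\[
b_1^-(z_{j_1})\cdots b_m^-(z_{j_m})\one,\qquad\text{where } b^-(z)=\sum_{k\ge0}b(-k-1)z^k .
\]
All operations are extended linearly over rational functions. Let $\Phi(a_1,\dots,a_n)$ be the sum of the values of all diagrams.

\begin{thm}\label{planar}
There is a unique MOSVA structure on $T(\hat{\h}_-)$ in which $Y(a_1,z_1)\cdots Y(a_n,z_n)\one$ is the expansion of $\Phi(a_1,\dots,a_n)$ for $|z_1|>\cdots>|z_n|$. It satisfies the pole-order condition, $a_{-n}=a(-n)$ for $n>0$, and
\[
Y(a,x)b=(a,b)\one\,x^{-2}+(ab)\,x^{-1}+a^-(x)b\qquad(a,b\in\h).
\]
\end{thm}
\begin{proof}
Fix $i<j$. A diagram has at most one vertex with span $(i,j)$, and only such a vertex produces a pole along $z_i=z_j$. So the poles of $\Phi$ have order at most two. Also $\Phi$ is homogeneous and $D\Phi=\sum_k\partial\Phi/\partial z_k$. Form $F$ with $X=\B$, all letters of level $2$, and $N_\ell=2$. Then $G(a_1,\dots,a_n)\mapsto\Phi(a_1,\dots,a_n)$ defines a weight-preserving map $\varphi:F\to T$ commuting with $D$. We have
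\begin{equation}\label{top}
\Phi(a_1,\dots,a_n)=a_1^-(z_1)\cdots a_n^-(z_n)\one+\text{terms of smaller tensor degree},
\end{equation}
so $\varphi$ is surjective. We shall show that its kernel is an ideal.

Consider the diagrams on $[i,j]$ in which $i$ and $j$ belong to the same part. Their other parts are closed. Sum the products of all their root values, and call the result $\sigma_{ij}$ when the part of $i$ is required to be closed and $\mu_{ij}$ when it is required to be open. These are functions of the differences of $z_i,\dots,z_j$, with values in $\C$ and $\h$ respectively. We claim that
\begin{multline}\label{ward}
\Phi(a_1,\dots,a_n)-\sigma_{ij}\Phi(a_1,\dots,a_{i-1},a_{j+1},\dots,a_n)\\
-\Phi(a_1,\dots,a_{i-1},\mu_{ij},a_{j+1},\dots,a_n),
\end{multline}
with $\mu_{ij}$ placed at $z_j$, has no pole along $z_i=z_j$.

Indeed, suppose that a diagram has a vertex with span $(i,j)$. Every point between $i$ and $j$ is a leaf of that vertex or lies in a closed part inside $[i,j]$. If the vertex is the root of a closed part, deleting $[i,j]$ leaves an arbitrary diagram on the complement. These diagrams give the second term of (\ref{ward}). Otherwise, contracting $[i,j]$ to a leaf leaves an arbitrary diagram on the contracted set. These diagrams give the third term, except that some occurrences of the variable of the new leaf are $z_i$ instead of $z_j$. Since $\mu_{ij}$ has at most a simple pole along $z_i=z_j$, the difference has no pole there. This proves the claim.

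Let $\mathcal D$ be the set of homogeneous linear functionals $f$ on $F$ such that (\ref{ward}), with $f\circ G$ in place of $\Phi$, has no pole along $z_i=z_j$, for all words and all $i<j$. It contains $v'\circ\varphi$ for every homogeneous functional $v'$ on $T$.

Suppose that $f\in\mathcal D$ vanishes on the $F_\omega$ with $|\omega|<n$. Then each $f(G(a_1,\dots,a_n))$ is a polynomial. By (\ref{top}), there is a $v'$ supported in tensor degree $n$ such that $f-v'\circ\varphi$ vanishes on the $F_\omega$ with $|\omega|\le n$. By induction, every $f\in\mathcal D$ agrees with some $v'\circ\varphi$ on the words up to any given length. Hence $\ker\varphi$ is the common kernel of the elements of $\mathcal D$.

Let $f\in\mathcal D$ and let $\eta$ be a coefficient of $P_{\omega'}$. The functionals $\xi\mapsto f(\eta_m\xi)$ and $\xi\mapsto f(\xi_m\eta)$ are again in $\mathcal D$. Indeed, by (\ref{ins}), their values on $P_\omega/\Delta_\omega$ are coefficients in expansions of $f(P_\Omega/\Delta_\Omega)$, for $\Omega=\omega'\omega$ or $\omega\omega'$, in which the points of $\omega'$ are far from those of $\omega$. Taking these coefficients commutes with multiplication by functions of the differences within $\omega$, and creates no pole between points of $\omega$.

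Thus $\ker\varphi$ is an ideal. Proposition \ref{quotient} gives a MOSVA structure on $T$ satisfying the pole-order condition. It is unique, because by Lemma \ref{hom} the surjection $\varphi$ is a homomorphism for any structure with these correlation functions. The diagrams in which $\{1\}$ is a part contribute $a_1^-(z_1)\Phi(a_2,\dots,a_n)$, and the others contribute only negative powers of $z_1$. Hence $a_{-n}=a(-n)$. The last formula is the case of two points.
\end{proof}

For generators of other weights, we use condition (C) of Section 4.

\begin{thm}\label{extra}
Suppose that the weights of $\h$ are bounded. Consider a datum in which $V$ is a vertex algebra, or is a grading-restricted MOSVA satisfying the pole-order condition. For every sufficiently large $w$, there are a graded space $\g=\h\oplus\h'$, with $\h'$ in weights greater than $w$, and a MOSVA structure on $T(\hat{\g}_-)$ with the following properties. It satisfies the pole-order condition; $g_{-n}=g(-n)$ for $g\in\g$ and $n>0$; $e_ne'=c_n(e,e')$ for $e,e'\in\E$ and $n\ge-d$; and $\pi$ extends to a homomorphism $T(\hat{\g}_-)\to V$.
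\end{thm}
\begin{proof}
Take $w\ge\wt e+\wt e'+d$ for all $e,e'\in\E$. As letters, all of level $2$, take representatives of a homogeneous basis of $(T_+/DT)_{\le w}$ containing $\E$. By locality or by Qi's theorem, some $N>2w$ bounds the poles of all correlation functions of their images in $V$. We use (C) with these constants. Lemma \ref{hom} gives $\psi:F\to V$. We identify $A_{\le w}$ with $T_{\le w}$, and on this space $\psi=\pi$.

Apply Proposition \ref{normal} at each level. For a low almost reduced pattern $u$, choose $\rho(u)\in T_{\le w}$ with $\pi(\rho(u))=\psi(u)$. In particular, choose $c_n(e,e')$ when $u=e_ne'$ is a prescribed product, and $a(-k-1)e$ when $u=a_{-k-1}e$ with $a\in\B$, $k\ge0$ and $e$ a letter. Then $\psi$ kills $I=\bigcup_\ell I^\ell$. By Proposition \ref{quotient}, $A\cong F/I$ is a MOSVA satisfying the pole-order condition. It has the prescribed products and maps onto $V$. It remains to identify it with a tensor algebra.

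Define \emph{generators} by induction on the length. They are the elements of $\B$, and those reduced patterns of length at least two which are not of the form $g*_kv$ with $g$ a generator and $v$ reduced. Let $\g$ be their span. An expression $g*_kv$ is unique when it exists. For if $g*_kv=g'*_{k'}v'$ with $g'$ longer than $g$, then $g'=g*_{k''}v''$, where $k''\ge k$ and $v''$ is an initial subpattern of $v$. This is impossible for a generator $g'$.

Fix a word and a weight greater than $w$, and order the reduced patterns lexicographically by their exponents. Divide them into classes: each generator forms a class, and the patterns $g*_kv$ with the same $g$ form a class. The classes are intervals. By Lemma \ref{lead} and Proposition \ref{normal}, modulo lower levels $g_{-k-1}v-g*_kv$ involves only earlier classes and patterns $g*_{k'}v'$ with $k'>k$. With Lemma \ref{junction}, this shows that the generators $g$ and the elements $g_{-k-1}v$, for $k\ge0$ and $v$ reduced, form a basis of $A/(\C\one+DA)$ in weights greater than $w$. The same is true in weights at most $w$, because $T_+=\hat{\h}_-\otimes T$.

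It follows that the map
\[
\hat{\g}_-\otimes A\to A/\C\one,\qquad (g\otimes t^{-n})\otimes\xi\mapsto g_{-n}\xi,
\]
takes a $\C[D]$-basis to a $\C[D]$-basis, and so is bijective. By induction on the tensor degree, the map $T(\hat{\g}_-)\to A$ which fixes $\one$ and intertwines $g(-n)$ with $g_{-n}$ is injective. It is the identity on $T_{\le w}$, so its image contains the letters. It is then surjective by induction on the level.
\end{proof}

\begin{prop}
\begin{enumerate}
\item If $\ker\pi\ne0$, the realization constructed in the proof of Theorem \ref{main} violates the pole-order condition. In particular, there is a grading-restricted MOSVA, strongly generated by one element of weight one, which violates it.
\item There is a datum, with $\h$ of unbounded weights, whose products occur in no nonzero MOSVA satisfying the pole-order condition.
\end{enumerate}
\end{prop}
\begin{proof}
For the first part, let $e$ be a letter and $n\ge3$. The pattern $[e^n,\alpha]$ is reduced when all $\alpha_i$ are large. Every other pattern on the word $e^n$ is reduced or is congruent modulo $I$ to an element of lower level. So the functional on $A$ dual to $[e^n,\alpha]$ gives the correlation function $t^\alpha/\Delta_{e^n}$. Its pole at $z_1=z_n$ has order $N_{n\lambda(e)}$, which tends to infinity with $n$. By Qi's theorem, the pole-order condition fails. For the example, take $\h$ one dimensional of weight one and $V=0$.

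For the second part, take $V=0$, $d=0$ and $\E=\B$. Let $\B$ consist of $a$ of weight $1$ and $b^k,g^k$ of weight $k$, for $k\ge2$. Prescribe $(b^k)_0a=g^k$ and $a_kg^k=\one$, and let all other $c_n$ vanish. In a nonzero MOSVA with these products, take $v'$ of weight zero with $\langle v',\one\rangle=1$. The function $\langle v',Y(a,z_1)Y(b^k,z_2)a\rangle$ has no pole at $z_1=z_2$, by associativity. It has a simple pole at $z_2=0$ with residue $z_1^{-k-1}$. Hence its pole at $z_1=0$ has order at least $k+1$, while the outer elements $a,a$ stay fixed.
\end{proof}

\begin{rema}
The second part shows that the boundedness hypothesis in Theorem \ref{extra} cannot be dropped. We have not determined whether one can always take $\h'=0$ in that theorem when $\h$ is finite dimensional. Theorem \ref{planar} shows that one can when $\h$ has weight one, $V=0$, $d=0$ and $\E=\B$.
\end{rema}

\end{document}
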